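# Counting the critical points of the Kirchhoff–Routh function in multiply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of critical points of the Kirchhoff–Routh function of $k$ equal vortices, for large $k$, in an arbitrary smooth bounded planar domain with $g\ge1$ holes. We construct critical points whose vortices line up along loops and arcs, with a prescribed number of vortices on each curve. This gives at least $ck^{g-2+\kappa}$ critical points, where $\kappa\in\{1,\dots,g\}$ is a conformal invariant. For $g\ge2$ small holes we have $\kappa=g$, and we find at least $ck^{2g-2}$ prescriptions, each realized by exactly $2^g$ critical points, all nondegenerate. Our estimates are uniform in $k$. They imply that the Gel'fand problem has at least $c|\log\lambda|^{g-1+\kappa}$ solutions for every small $\lambda$.

## 1. Introduction and main results

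Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain with $g$ holes. Write its Dirichlet Green function as $G(z,w)=-\frac1{2\pi}\log|z-w|-H(z,w)$, and let $\mathcal R(z)=H(z,z)$ be the Robin function. The Kirchhoff–Routh function of $k$ equal vortices is
$$\mathcal{KR}_k(x)=\sum_j\mathcal R(z_j)-\sum_{j\ne l}G(z_j,z_l),\qquad x=(z_1,\dots,z_k).\tag{1.1}$$
Configurations that differ by a permutation are always identified.

The critical points of (1.1) are equilibria of point vortices. They also govern concentration in the Gel'fand problem
$$-\Delta u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1.2}$$
and in the Lane–Emden problem
$$-\Delta u=u^p,\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1.3}$$

**Theorem A** ([1, 6, 7]; see [8, Theorem A]). *Every nondegenerate critical point of $\mathcal{KR}_k$ is the concentration set of a family of solutions of (1.2) as $\lambda\to0$, and of (1.3) as $p\to\infty$.*

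The existence of critical points depends on the domain.

**Theorem B** ([5, 9]). *If $\Omega$ is convex and $k\ge2$, then $\mathcal{KR}_k$ has no critical point. If $g\ge1$, it has a critical point for every $k$, and (1.2) has a $k$-peak solution for $0<\lambda<\lambda_k$.*

The next question is how many critical points there are. Gladiali, Grossi, Luo and Yan [8] studied the exact number and the nondegeneracy for $k=2$, when a small disc is removed from the domain. For general $k$, the function $\mathcal{KR}_k$ is Morse in generic domains [2], and the quantitative information known to us is topological. In particular, Chen and Lin [4] showed that the mean field equation with mass in $(8\pi k,8\pi(k+1))$ has degree $\binom{k+g-1}{k}$, which is of order $k^{g-1}$. By Theorem B the number of solutions of (1.2) tends to infinity as $\lambda\to0$, but we know of no published rate.

Here we fix the domain and treat all large $k$. The number of critical points can be as large as the square of the order suggested by the degree. Throughout, $c$ and $M$ denote positive constants independent of $k$ and $\lambda$.

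### 1.1. The growth of the number of critical points

Let $\mathcal N_k$ be the number of critical points of $\mathcal{KR}_k$. The *boundary velocity* of $x$ is the function $\sum_j\partial_\nu G(\cdot,z_j)$ on $\partial\Omega$. Let $\mathcal N_k^*\le\mathcal N_k$ be the largest number of critical points whose boundary velocities differ pairwise by at least $1$ in the supremum norm.

**Theorem 1.1.** *Let $g\ge1$. There is a conformal invariant $\kappa(\Omega)\in\{1,\dots,g\}$ such that the following hold for all large $k$.*

1. *$\mathcal N_k\ge\mathcal N_k^*\ge c\,k^{g-2+\kappa(\Omega)}$.*
2. *If $g\ge2$, then $\mathcal N_k^*\le Mk^{3g-4}$.*
3. *If $\kappa(\Omega)=g\ge2$, then $\mathcal{KR}_k$ has at least $c\,k^{2g-2}$ **nondegenerate** critical points.*

*Moreover, $\kappa(\Omega)=g$ if $\Omega=\Omega_0\setminus\bigcup_{i=1}^g\overline{B(P_i,\varepsilon)}$, where $\Omega_0$ is simply connected, the points $P_i\in\Omega_0$ are distinct, and $\varepsilon$ is small.*

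The smallness of $\varepsilon$ does not depend on $k$. For two small holes the bounds agree, and $\mathcal N_k^*$ has the exact order $k^2$.

### 1.2. The location and the exact number

For a measure $\mu$ set
$$U=2\pi\int G(\cdot,w)\,d\mu(w),\qquad y=-2\partial_zU.$$
For $\mu_x=\frac1k\sum_j\delta_{z_j}$ we write $U_x$ and $y_x$.

**Definition 1.2.** A *profile* is a probability measure with compact support in $\Omega$ such that $y^2$ equals a holomorphic function $q$ almost everywhere. A *trajectory* is a maximal curve, free of zeros of $q$, along which $q\,dz^2<0$.

**Proposition 1.3.** *Take critical points $x$ of $\mathcal{KR}_k$ with $k\to\infty$ and $\mu_x\rightharpoonup\mu$. Then $\mu$ is a profile, and the vortices accumulate only on $\operatorname{supp}\mu$ and at zeros of $q$.*

**Definition 1.4.** A profile is *regular* if its support is a finite disjoint union of

- *loops*, that is, closed trajectories, and
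- *arcs*, that is, closures of trajectories joining two distinct simple zeros of $q$,

and all remaining zeros of $q$ are double. The loops, the arcs and the double zeros are the *carriers* $K_1,\dots,K_\ell$. Their masses are $m_a=\mu(K_a)\ge0$. We define $\kappa(\Omega)$ as the largest number of loops of a regular profile.

By Hopf's lemma $q\,dz^2<0$ on $\partial\Omega$, so $q$ has $2g-2$ zeros. A regular profile with $\kappa$ loops therefore has
$$\ell=g-1+\kappa\tag{1.4}$$
carriers. Across the support $y$ changes sign, and $U$ decreases on both sides. Since $U$ is superharmonic, each component of the complement of the loops reaches $\partial\Omega$. Hence $\kappa\le g$.

**Theorem 1.5.** *Let $\mu$ be a regular profile with $\kappa$ loops. There are disjoint neighbourhoods $N_a$ of the carriers, a weak neighbourhood $\mathcal W$ of $\mu$, and $\delta,k_0>0$ with the following property. Let $k\ge k_0$, and let $n\in\mathbb Z_{\ge0}^\ell$ satisfy*
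$$\textstyle\sum_an_a=k,\qquad|n/k-m|<\delta.\tag{1.5}$$
*Let $\mathcal C(n)$ be the set of critical points $x$ with $\mu_x\in\mathcal W$ and with $n_a$ vortices in each $N_a$. Then $\mathcal C(n)$ is in bijection with the critical set of a smooth function on the torus $\mathbb T^\kappa$. In particular, it has at least $\kappa+1$ elements. Their boundary velocities differ by at most $Me^{-ck}$.*

Each loop $K_a$ lies in a maximal annulus $Z_a$ of closed trajectories. On each side of $K_a$, the function $U$ decreases to a constant value at the corresponding end of $Z_a$. Let $h_a$ be the larger of these two values. A regular profile is *simple* if, for every loop, the set $\partial Z_a\cap\{U=h_a\}$ contains exactly one zero of $q$, and this zero is simple.

**Theorem 1.6.** *If $\mu$ is simple, then for small $\delta$ and large $k_0$ each set $\mathcal C(n)$ consists of **exactly** $2^\kappa$ critical points, and all of them are nondegenerate.*

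### 1.3. Applications to nonlinear elliptic problems

**Theorem 1.7.** *Let $g\ge1$. For every small $\lambda>0$, problem (1.2) has at least*
$$c\,|\log\lambda|^{\,g-1+\kappa(\Omega)}$$
*solutions. Thus there are at least $c|\log\lambda|^g$ solutions in every domain with $g$ holes, and at least $c|\log\lambda|^{2g-1}$ if the holes are small.*

Theorem A and Theorem 1.1(3) also apply to (1.3). If $\kappa(\Omega)=g\ge2$ and $k$ is large, then (1.3) has at least $ck^{2g-2}$ solutions with $k$ peaks for $p>p_k$.

**Remark 1.8.** The exact count in Theorem 1.6 is local, near a given profile. We prove no upper bound for $\mathcal N_k$, and the two bounds for $\mathcal N_k^*$ agree only when $g=\kappa(\Omega)=2$.

Section 2 outlines the method and its sources. Section 3 contains the necessary conditions. Sections 4 and 5 prove Theorem 1.5, and Section 6 proves Theorem 1.6. Theorems 1.1 and 1.7 are completed in Sections 7 and 8. The Appendix constructs regular profiles in every domain with holes.

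## 2. Outline of the proofs

The vortices near one carrier feel the boundary and the other vortices through a holomorphic field. When this field is frozen, their equilibrium equations are holomorphic in the coefficients of the polynomial vanishing at them. We show that these equations have degree one. Local degrees of holomorphic maps are positive, so the solution is unique and nondegenerate. Cauchy's estimates then replace the analysis of a Hessian of size $2k$.

The fields are matched by the implicit function theorem. One angle per loop remains free, describing how the vortices slide along the loop. The force on this angle is exponentially small, and we compute it by residues.

Several ingredients are not new.

- The link between logarithmic equilibria and second order equations is due to Stieltjes; see [14].
- Martínez-Finkelshtein and Rakhmanov [12] described the limits of such equilibria by quadratic differentials, for fields generated by finitely many charges. Proposition 1.3 is the analogue for Green potentials.
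- Equation (4.2) with prescribed masses is the loop equation of random matrix theory; see [3].
- Folding a harmonic function along a level line gives the concentration curves studied in [10, 11].
- Matching exact solutions of Liouville's equation, as in Section 8, follows the idea of [1].

## 3. Necessary conditions for critical points

Differentiating (1.1) gives
$$2\pi\,\partial_{z_j}\mathcal{KR}_k(x)=k\lim_{z\to z_j}\Big(y_x(z)-\frac1{k(z-z_j)}\Big).\tag{3.1}$$
Thus $x$ is critical exactly when $q_x=y_x^2+y_x'/k$ is holomorphic in $\Omega$. The multivalued function $F=\exp(k\int y_x)$ vanishes exactly at the vortices and satisfies
$$F''=k^2q_xF,\qquad|F|=\text{const}\cdot e^{-kU_x}.\tag{3.2}$$

**Lemma 3.1.** *The vortices of every critical point have distance at least $c$ from $\partial\Omega$.*

*Proof.* Map $\Omega$ conformally so that a given boundary component becomes the unit circle and is the outer one. The Green function is unchanged, and $\mathcal R$ changes by a function smooth up to the boundary. Hence $\partial_r\mathcal R>0$ near the circle; see [8, Lemma 3.2].

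Let $z_1$ be a vortex of largest modulus $r$, and suppose $r$ is close to $1$. For $l\ne1$, the function $G(r^2/\bar z,z_l)-G(z,z_l)$ is superharmonic in $r<|z|<1$. It vanishes on the inner circle and is nonnegative on the outer one. Therefore $\partial_rG(z_1,z_l)\le0$. The radial derivative of $\mathcal{KR}_k$ in $z_1$ is then positive, a contradiction. ∎

**Lemma 3.2.** *Let holomorphic functions $q_k$ converge to $q$ near $z_*$, with $q(z_*)\ne0$. Let $F_k\not\equiv0$ solve $F_k''=k^2q_kF_k$ and vanish at points $z_k\to z_*$. In the coordinate $\xi=\int_{z_k}^z\sqrt{q_k}$,*
$$q_k^{1/4}F_k=A_k\big(\sinh k\xi+O(k^{-1}e^{k|\operatorname{Re}\xi|})\big),\qquad A_k\neq0.\tag{3.3}$$
*The zeros near $z_*$ lie at $\xi=i\pi j/k+O(k^{-2})$, $j\in\mathbb Z$. They fill the trajectory through $z_*$, and their counting measure divided by $k$ tends to $\pi^{-1}|q|^{1/2}|dz|$ on it.*

*Proof.* The function $W=q_k^{1/4}F_k$ solves $W_{\xi\xi}=(k^2+O(1))W$. Hence
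$$W(\xi)=A_k\sinh k\xi+\frac1k\int_0^\xi\sinh k(\xi-s)\,O(1)\,W(s)\,ds.$$
Gronwall's inequality for $e^{-k|\operatorname{Re}\xi|}|W|$ along rays gives (3.3). Rouché's theorem gives the rest. ∎

The same proof works on any bounded convex $\xi$-domain near whose closure $q_k$ has a zero-free limit.

**Proof of Proposition 1.3.** By Lemma 3.1, $y_x\to y$ smoothly near $\partial\Omega$. By the maximum principle, $q_x$ converges uniformly to a holomorphic function $q$, and $q=y^2\ne0$ on $\partial\Omega$. Pass to a subsequence along which the sets of vortices converge. By Lemma 3.2, away from the zeros of $q$ their limit is locally one trajectory, contained in $\operatorname{supp}\mu$. Off this null set $y_x\to y$ locally uniformly, so $y^2=q$ there. ∎

**Proof of Theorem 1.1(2).** Let $T$ be the unit tangent of $\partial\Omega$. There $y_xT$ is imaginary, and the boundary velocity is $-\frac k{2\pi}|y_x|$. By Lemma 3.1 and Hopf's lemma, $|y_x|\ge c$ on $\partial\Omega$, and $y_x$ is bounded there with each of its derivatives. Hence $\operatorname{Im}(q_xT^2)=O(1/k)$ in $C^{1/2}(\partial\Omega)$.

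The Riemann–Hilbert operator $q\mapsto\operatorname{Im}(qT^2)$ is Fredholm in Hölder spaces. Its kernel consists of the real quadratic differentials on the double of $\Omega$, and has dimension $3g-3$. So $|y_x|=|\phi|^{1/2}+O(1/k)$ in $C^{1/2}(\partial\Omega)$, with $\phi$ in a bounded part of this kernel. Since $\int_{\partial\Omega}|y_x|=2\pi$, we may normalize $\int_{\partial\Omega}|\phi|^{1/2}=2\pi$.

All boundary velocities therefore lie in $Mk^{3g-4}$ balls of fixed radius in $C^{1/2}(\partial\Omega)$. By Arzelà–Ascoli, each ball contains a bounded number of $1$-separated functions. ∎

## 4. The problem near one carrier

Let $K$ be a carrier of a regular profile, with mass $m_0$. There is a conformal coordinate $z=\gamma(\zeta)$ near $K$ in which
$$\begin{aligned}&K=[-r,r],&&y\,dz=-\sqrt{\zeta^2-r^2}\,d\zeta,\quad r^2=2m_0&&\text{(arc or point)},\\&K=\{|\zeta|=1\},&&y\,dz=\pm\frac{m_0}{2\zeta}\,d\zeta\quad\text{for }|\zeta|\gtrless1&&\text{(loop)}.\end{aligned}\tag{4.1}$$
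For a point this is the Morse lemma. For a loop, parametrize counterclockwise by mass. For an arc, match the distribution function of $\mu$ with that of the semicircle law. The resulting map is analytic at the ends, since both functions are the power $3/2$ of a local coordinate there.

Choose small neighbourhoods $D\Subset N$ of $K$, which are ellipses or round annuli in $\zeta$. Put $\Gamma=\partial N$. The Cauchy integral splits the Banach algebra $C^{1/2}(\Gamma)$ as $\mathcal A_+\oplus\mathcal A_-$. Elements of $\mathcal A_+$ extend holomorphically to $N$. Elements of $\mathcal A_-$ extend to $\mathbb C\setminus\overline N$ and vanish at infinity. Let $\Pi$ be the projection onto $\mathcal A_-$. Near $K$ we have
$$y=C_0-v_0,\qquad C_0(z)=\int_K\frac{d\mu(w)}{z-w},\qquad v_0\in\mathcal A_+.$$

If $K$ is a loop, fix $p$ in the bounded component of $\mathbb C\setminus\overline N$. Put $t_0=\int_K\log|p-w|\,d\mu(w)$, and introduce a multiplier $\tau\in\mathbb C$ through
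$$\tilde v=v+\frac\tau{z-p}.$$
For the other carriers $\tilde v=v$, and all conditions involving $p$, $t_0$, $\tau$ or $\sigma$ are omitted.

### 4.1. The limit problem

Given $v\in\mathcal A_+$ and $m\in\mathbb C$, we seek $C\in\mathcal A_-$ and $\tau$ with
$$\Pi\big((C-\tilde v)^2\big)=0,\qquad C=m/z+O(z^{-2})\ \text{ at }\infty.\tag{4.2}$$

**Lemma 4.1.** *The linearization of (4.2) in $(C,\tau)$ at $(C_0,0;v_0,m_0)$ is invertible. Hence (4.2) has a locally unique solution $(C_\infty,\tau_\infty)(v,m)$, holomorphic in $(v,m)$.*

*Proof.* Write $y=hs$ with $h$ holomorphic and zero-free near $\overline N$. For an arc or a point with ends $a,b$, take $s=\sqrt{(z-a)(z-b)}$. For a loop, take $s=1$ outside and $s=-1$ inside.

The operator $f\mapsto\Pi(hf)$ on $\mathcal A_-$ has inverse $f\mapsto\Pi(f/h)$. It therefore suffices to consider
$$(\dot C,\dot\tau)\mapsto s\dot C-\dot\tau\,\Pi\frac s{z-p},\qquad\dot C=O(z^{-2}).$$
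For an arc or a point, this is a bijection onto $\mathcal A_-$. For a loop, $s\dot C$ ranges over the elements that are $O(z^{-2})$. The function $\Pi\frac s{z-p}$ equals $\frac2{z-p}$ outside and $0$ inside, and spans a complement. ∎

**Lemma 4.2.** *Let $(v,m)$ be close to $(v_0,m_0)$, with $m>0$ and $\tau_\infty=0$. Then $C_\infty$ is the Cauchy transform of a positive measure on an arc, or on a loop if $K$ is a loop, of the differential $(C_\infty-v)^2dz^2$. This curve is close to $K$. For a loop, the integral of $\log|p-w|$ can be given any value close to $t_0$.*

*Proof.* Put $Y=C_\infty-v$. Then $Y^2$ extends to $N$ and is close to $q$.

If $K$ is an arc, $Y^2$ has two simple zeros. On the double cover branched at them, $Y\,dz$ has the imaginary period $2\pi im$. Thus $\operatorname{Re}\int Y\,dz$ defines an odd harmonic function vanishing at both branch points. Its nodal set varies continuously near these points and is regular elsewhere, so the arc joining them persists. The jump of $C_\infty=Y+v$ across the arc defines a real measure of mass $m$ whose density has no interior zero. This measure is positive.

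If $K$ is a point, the two zeros are distinct because $m\ne0$. Send them to $\pm1$ by an affine map and divide $Y\,dz$ by $m$. This reduces the claim to the previous case.

If $K$ is a loop, then $Y=\pm\phi$ on the two components of $\Gamma$, with $\phi\in\mathcal A_+$ and $\oint\phi\,dz=\pi im$. The trajectories near $K$ are closed, and the sign change can be placed on any of them. In the corresponding coordinate (4.1), moving it from $|\zeta|=1$ to $|\zeta|=e^s$ adds $ms$ to the integral of $\log|p-w|$. ∎

### 4.2. The discrete problem

Let $P$ be monic of degree $n$ with zeros in $\overline D$, and put $C=P'/(kP)$. Given $v\in\mathcal A_+$ and $\sigma\in\mathbb C$, consider the conditions
$$R:=\frac{P''-2k\tilde vP'}{k^2P}\ \text{ is holomorphic in }N,\qquad P(p)=e^{k\sigma}.\tag{4.3}$$
The first says that the zeros are simple and satisfy
$$\sum_{l\ne j}\frac1{z_j-z_l}=k\tilde v(z_j).\tag{4.4}$$
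Note that $R=C^2+C'/k-2\tilde vC$. The function $\tilde F=P\exp(-k\int\tilde v)$ solves $\tilde F''=k^2\tilde q\tilde F$, where $\tilde q=R+\tilde v^2-\tilde v'/k$.

For a small fixed $\eta>0$, let $\mathcal O$ be the set of $(P,\tau)$ with all zeros in $D$ and $\|C-C_0\|+|\tau|<\eta$.

**Proposition 4.3.** *There is $\delta_0>0$ such that, if $k$ is large and*
$$\|v-v_0\|+|n/k-m_0|+|\operatorname{Re}\sigma-t_0|<\delta_0,\tag{4.5}$$
*then (4.3) has exactly one solution in $\mathcal O$. It is holomorphic in $(v,\sigma)$, and*
$$(C,\tau)=(C_\infty,\tau_\infty)(v,n/k)+O(1/k).\tag{4.6}$$
*If $k\to\infty$ and the left side of (4.5) tends to $0$, the zeros accumulate only on $K$, and $\frac1k\sum\delta_{z_j}\rightharpoonup\mu|_K$.*

*Proof.* **Step 1: a priori estimates.** A solution in $\overline{\mathcal O}$ satisfies $\Pi((C-\tilde v)^2)=-C'/k$. This is $O(1/k)$ because $D\Subset N$. For small $\eta$, Lemma 4.1 gives (4.6).

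In the stated limit it follows that $(C,\tau)\to(C_0,0)$ and $\tilde q\to q$ in $N$. By Lemma 3.2, any limit set of the zeros contains the whole trajectory in $N$ through each of its points where $q\ne0$.

For an arc or a point, (4.1) shows that every trajectory not contained in $K$ leaves $\overline D$. So the limit set lies in $K$.

For a loop, each circle $|\zeta|=e^s$ in the limit set carries mass $m_0$, so there is exactly one. The second equation in (4.3) gives $t_0+m_0s=t_0$, and the circle is $K$.

This proves the last assertion. It also excludes solutions on $\partial\mathcal O$ for large $k$ and small $\delta_0$.

**Step 2: deformation.** The first condition in (4.3) says that the remainder of $P''-2k\tilde vP'$ on division by $P$ vanishes. This remainder is holomorphic in the coefficients of $P$, in $\tau$ and in $v$. So (4.3) is a holomorphic system with as many equations as unknowns.

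Join $\gamma$ to the identity through maps $\gamma_s$ univalent near the model carrier. For an arc or a point, use $(\gamma(s\zeta)-\gamma(0))/s$ and affine maps. For a loop, use an isotopy of analytic Jordan curves, and move $p$ to $0$ inside them. We choose $N$ thin enough for this whole path.

Each $\gamma_s$ defines data $C_0,v_0,t_0$ through (4.1). After pulling back by $\gamma_s$, these data and the projection $\Pi$ are continuous in $s$. Thus Step 1 holds uniformly in $s$, with one choice of $\eta$. First move $(v,\operatorname{Re}\sigma)$ to $(v_0,t_0)$, and then follow the path. The Brouwer degree of (4.3) on $\mathcal O$ does not change.

**Step 3: the models.** For an arc or a point the final field is $v=z$, and the system is
$$P''-2kzP'+2knP=0.$$
It is affine and invertible. Its solution is a multiple of the Hermite polynomial $H_n(\sqrt k\,z)$. The zeros of $H_n$ are real, bounded by $\sqrt{2n+1}$, and obey the semicircle law, so this solution lies in $\mathcal O$.

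For a loop, $\tilde v=b/z$ with $b=m_0/2+\tau$. The system is $zP''=2kbP'$, $P(0)=e^{k\sigma}$. Its only solution is $P=z^n+e^{k\sigma}$, $2kb=n-1$. It lies in $\mathcal O$ and is nondegenerate.

The degree is therefore $1$. A compact analytic subset of $\mathcal O$ is finite. Each solution has positive local degree, equal to $1$ only if the Jacobian is invertible. Hence there is exactly one solution, and it depends holomorphically on $(v,\sigma)$. ∎

## 5. The existence of critical points

We apply Section 4 to every carrier, adding an index $a$. The sets $\overline N_a\subset\Omega$ are taken disjoint. The unknown is
$$X=\big((v_a)_a,(t_a)_{\text{loops}}\big)\in\bigoplus_a\mathcal A_+^a\oplus\mathbb R^\kappa,$$
near its value $X_0$ at the profile. Given $\theta\in\mathbb T^\kappa$, solve (4.3) with degrees $n_a$ and with $\sigma_a=t_a+i\theta_a/k$.

Outside $N_a$, the function $L_a=k^{-1}\log|P_a|$ is determined real-linearly by $(C_a,t_a)$. Indeed, $2\partial_zL_a=C_a$, the function $L_a$ has no constant term at infinity, and $L_a(p_a)=t_a$ for a loop. Let $L$ be the harmonic function in $\Omega$ equal to $\sum L_a$ on $\partial\Omega$. The configuration $x$ of all the zeros has $U_x=L-\sum L_a$. We impose
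$$v_a-2\partial_zL+\sum_{b\ne a}C_b=0\ \text{ in }N_a,\qquad\operatorname{Re}\tau_a=0.\tag{5.1}$$

Write (5.1) as $\mathcal F_k(X,\theta)=0$. Replacing $(C_a,\tau_a)$ by the solutions of (4.2) with real masses $m'$ defines a limit map $\mathcal F_\infty(X,m')$. It vanishes at $(X_0,m)$.

**Lemma 5.1.** *The derivative $D_X\mathcal F_\infty(X_0,m)$ is invertible.*

*Proof.* It is the identity plus a compact operator, so we prove injectivity. Consider a solution of the linearized equations. For later use, we allow variations $\dot m_a$ of the masses of the arcs and loops.

Outside $\bigcup N_a$, the function $\dot U=\dot L-\sum\dot L_a$ is harmonic, and it vanishes on $\partial\Omega$. On $\Gamma_a$ we have $\dot y=\dot C_a-\dot v_a$. The linearization of (4.2) gives
$$\dot y=\frac{\phi_a}y+\frac{\dot\tau_a}{z-p_a},\qquad\phi_a\in\mathcal A_+^a.$$
This extends $\dot y$ and $\dot U$ to $N_a\setminus K_a$.

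For a loop, the periods of $\dot y\,dz$ on the two sides add up to $4\pi i\dot\tau_a$. Both are imaginary, because $\dot U$ is single-valued. Together with $\operatorname{Re}\dot\tau_a=0$, this gives $\dot\tau_a=0$.

At a point carrier, $\dot y$ has at most a simple pole. Its residue is $\dot m_a=0$, so $\dot y$ is regular there.

On each arc and loop we now have $\dot y_+=-\dot y_-$. So $\dot U_++\dot U_-$ is a constant $2\dot u_a$, and the derivatives of $\dot U$ towards $K_a$ from the two sides agree. Their total flux is $2\pi\dot m_a$. At the end of an arc, $|\nabla\dot U|=O(\operatorname{dist}^{-1/2})$. Green's formula gives
$$\int_{\Omega\setminus\bigcup K_a}|\nabla\dot U|^2=2\pi\sum_a\dot u_a\dot m_a.\tag{5.2}$$

If $\dot m=0$, then $\dot U=0$, since every component of $\Omega\setminus\bigcup K_a$ reaches $\partial\Omega$. Hence $\dot L_a=\dot L-\sum_{b\ne a}\dot L_b$ extends harmonically across $N_a$. It is then entire and vanishes at infinity, so it is zero. Thus $\dot C_a=0$ and $\dot t_a=0$, and (5.1) gives $\dot v_a=0$. ∎

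**Proof of Theorem 1.5.** By (4.6) and Cauchy's estimates, $\mathcal F_k(\cdot,\theta)-\mathcal F_\infty(\cdot,n/k)$ is $O(1/k)$ in $C^1$ on a fixed ball about $X_0$. By Lemma 5.1, system (5.1) has a unique solution $X(\theta)$ in a smaller fixed ball. It is smooth in $\theta$. Let $x(\theta)$ be the resulting configuration.

The pair $(C_a,\tau_a)$ is a bounded holomorphic function of $e^{k\sigma_a}$ on an annulus of logarithmic width proportional to $k$. Its Laurent expansion shows that its $\sigma_a$-derivative is exponentially small on the middle half of the annulus. Therefore
$$|\partial_\theta X|+|\partial_\theta\tau_a|+|\partial_\theta y_x|\le Me^{-ck},\tag{5.3}$$
the last bound holding on compact subsets of $\overline\Omega\setminus\bigcup\overline D_a$. This proves the assertion on boundary velocities.

Put $\Theta_a(x)=\arg P_a(p_a)$. By (3.1), (4.4) and (5.1), each vortex in $N_a$ satisfies $2\pi\partial_{z_j}\mathcal{KR}_k=k\tau_a/(z_j-p_a)$. Since $\tau_a$ is imaginary,
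$$\nabla\mathcal{KR}_k(x)-\sum_a\beta_a\nabla\Theta_a(x)=0,\qquad\Theta(x)=\theta,\tag{5.4}$$
where $\beta_a=-k\operatorname{Im}\tau_a/\pi$. Thus $\beta$ is the gradient of $\theta\mapsto\mathcal{KR}_k(x(\theta))$, and $x(\theta)$ is critical exactly when $\beta(\theta)=0$. By the Lusternik–Schnirelmann theorem, this happens at $\kappa+1$ points at least.

Conversely, take critical points with $\mu_x\rightharpoonup\mu$. By Proposition 1.3, their vortices eventually lie in $\bigcup D_a$. They solve (4.3) and (5.1) with $\tau=0$, and $C_a\to C_{0,a}$, $X\to X_0$. By uniqueness they have the form $x(\theta)$. This determines $\mathcal W$. Finally, by Proposition 4.3, $\mu_{x(\theta)}\in\mathcal W$ for all $\theta$ when $\delta$ is small and $k$ is large. ∎

We record two consequences of the construction.

**Lemma 5.2.** *If there is a regular profile with $\kappa$ loops, there is one with $\kappa$ loops, no point carriers, and pairwise distinct values $U(K_a)$.*

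*Proof.* Solve $\mathcal F_\infty(X,m')=0$ for $m'$ close to $m$ with positive entries. The period argument in Lemma 5.1 gives $\tau_a=0$. By Lemma 4.2, the solution comes from a multiple of a regular profile without point carriers.

Take this profile as the new base point. The derivative of $U(K_a)$ is the number $\dot u_a$ in (5.2). If all $\dot u_a$ vanish, then $\dot U=0$, and so $\dot m=0$. Hence $m'\mapsto(U(K_a))_a$ is a local diffeomorphism, and the values can be made distinct. ∎

From now on $A\lesssim B$ means $|A|\le e^{Mk}B$.

**Lemma 5.3.** *At $x(\theta)$ we have $\prod_{l\ne j}|z_j-z_l|^{-1}\lesssim1$ and $|z_j-z_l|^{-1}\lesssim1$. The derivative of the left sides of (5.4) in $(x,\beta)$ is invertible, and its inverse has norm $\lesssim1$.*

*Proof.* In $P''-2k\tilde vP'=k^2RP$, the coefficients $\tilde v$ and $R$ are bounded on $\overline N$. Also $|P|\ge e^{-Mk}$ on $\Gamma$. Gronwall's inequality along a path from $z_j$ to $\Gamma$ gives $|P'(z_j)|\ge e^{-Mk}$. The first two bounds follow.

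By Lagrange interpolation, prescribed values at the vortices in $N_a$ are taken by a polynomial $w_a$, with a loss $e^{Mk}$ in norm. Solve $\mathcal F_k(X,\theta+s\dot\theta)=(sw,0)$ for small real $s$. This adds $skw_a(z_j)$ to $2\pi\partial_{z_j}\mathcal{KR}_k$. Differentiating at $s=0$ therefore solves the linearization of (5.4) with an arbitrary right side.

The derivative of $X$ is bounded by $M(\|w\|+|\dot\theta|)$. The coefficients of $P_a$ are holomorphic in $(v_a,\sigma_a)$ and $\lesssim1$. Cauchy's estimates and the formula $\dot z_j=-\dot P(z_j)/P'(z_j)$ complete the proof. ∎

## 6. The exact multiplicity and the nondegeneracy

**Proof of Theorem 1.6.** It suffices to consider sequences with $k\to\infty$ and $n/k\to m$. We show that, for each loop,
$$\beta_a(\theta)=r_a\big(\sin(\theta_a-\theta_a^0)+o(1)\big)\quad\text{in }C^1(\mathbb T^\kappa),\qquad r_a>0.\tag{6.1}$$
Then $\beta$ has exactly $2^\kappa$ zeros, and $D\beta$ is invertible at them.

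This also gives nondegeneracy. Let $\dot x$ be in the kernel of the Hessian, and put $\dot\theta=D\Theta\,\dot x$. By Lemma 5.3, $\dot x=Dx\,\dot\theta$ and $D\beta\,\dot\theta=0$. Hence $\dot x=0$.

**Step 1: conventions.** The function $\beta_a$ has mean zero. So (5.3) shows that $\beta_a$ and $\tau_a$ are exponentially small in $C^1$. We write $A\approx B$ if $A/B\to1$ in $C^1$ with respect to $\theta$, uniformly. The symbols $B_i$ denote nonzero numbers independent of $\theta$.

To control derivatives at a point $\theta^*$, let the data of each local problem vary in the complex set
$$\Delta=\{\|v-v(\theta^*)\|\le k^{-2},\ |\sigma-\sigma(\theta^*)|\le c/k\}.$$
As these data and $\theta^*$ vary, $\tau$ and $\tilde q$ change only by $O(k^{-2})$. By Cauchy's estimates and (5.3), a quantity that is holomorphic and $o(1)$ on $\Delta$ has $\theta$-derivatives $o(1)$. Since the vortices converge to the carriers, Cauchy's estimates also extend the bound on $\partial_\theta y_x$ in (5.3) to compact subsets of $N_b\setminus K_b$ when $K_b$ is not a loop.

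**Step 2: a residue identity.** Fix a loop $K_a$, and let $b$ be the simple zero on $\partial Z_a\cap\{U=h_a\}$. It is the end of an arc. In a local coordinate $\zeta$ at $b$, the arc is the negative axis and $U=h_a+\frac23\operatorname{Re}\zeta^{3/2}$. The annulus $Z_a$ occupies the sector $|\arg\zeta|<\pi/3$. Its end is one trajectory from $b$ to $b$.

Push this trajectory slightly into $\{U<h_a\}$, so that it passes through $b$ along the rays $\arg\zeta=\pm2\pi/3$. On the other side of $K_a$, take a closed trajectory in $Z_a$ with $U<h_a$. These curves bound an annulus containing no other loop. We may assume that it contains $N_a$ and avoids the neighbourhoods of the other loops.

Cut this annulus from the inner to the outer boundary, away from $b$. The cut crosses $K_a$ once, midway between two vortices. Let $S$ be the integral of $F^{-2}dz$ along the cut, and $T$ its integral along the two oriented boundary curves. By (3.2), $F^{-2}$ is multiplied by a number $\rho$ with $|\rho|=1$ around the annulus. Hence
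$$T+(1-\rho)S=2\pi i\sum_j\operatorname{Res}_{z_j}F^{-2},\qquad\operatorname{Res}_{z_j}F^{-2}=-\frac{2k\tau_a}{(z_j-p_a)F'(z_j)^2}.\tag{6.2}$$
The sum runs over the vortices in $N_a$, since vortices on arcs give no residue.

**Step 3: the loop.** Fix points $z_-$ and $z_+$ of the cut in the inner and outer components of $N_a\setminus\overline D_a$. From $P_a(p_a)=e^{kt_a+i\theta_a}$ and (5.3) we obtain
$$F(z_-)/F(z_+)\approx B_1e^{i\theta_a}.\tag{6.3}$$

Since $k\tau_a\to0$, the functions $F$ and $\tilde F$ agree up to a constant and a factor $1+o(1)$. Apply (3.3) to $\tilde F$ on the universal cover of $N_a$, with $\operatorname{Re}\xi$ increasing outwards. It shows that the zeros move by $O(c/k)$ on $\Delta$, so the same cut serves on all of $\Delta$. The part $S_0$ of $S$ between $z_-$ and $z_+$ satisfies
$$S_0\approx-\frac2{kA_k^2}.$$
Evaluating (3.3) at $z_\pm$ then gives
$$S_0F(z_+)F(z_-)\approx\frac{\exp\big(k\int_{z_-}^{z_+}\sqrt{\tilde q}\big)}{2k\,\tilde q(z_+)^{1/4}\tilde q(z_-)^{1/4}}\approx B_2.\tag{6.4}$$

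Uniformly on $\Delta$, formula (3.3) also gives
$$F'(z_j)^2=A_k^2k^2\sqrt{\tilde q(z_j)}\,(1+o(1)),\qquad z_{j+1}-z_j=\frac{i\pi(1+o(1))}{k\sqrt{\tilde q(z_j)}}.$$
The sum in (6.2) is therefore a Riemann sum for $\oint dz/(z-p_a)$. With errors that are $o(1)$ in $C^1$,
$$2\pi i\sum_j\operatorname{Res}_{z_j}F^{-2}=4\pi ik\tau_aS_0(1+o(1))=4\pi^2\beta_aS_0(1+o(1)).\tag{6.5}$$
On the rest of the cut, $U\le U(K_a)-c$ and $\partial_\theta\log F=O(1)$. Hence $S\approx S_0$.

**Step 4: the zero $b$.** Now define $\zeta$ near $b$ by $\zeta\zeta'^2=q_x$. Then $W=\zeta'^{1/2}F$ solves $W_{\zeta\zeta}=(k^2\zeta+O(1))W$. At fixed points of the positive axis, $W_\zeta/W=-k\zeta^{1/2}(1+o(1))$, because $y_x\to y$. The uniform Airy approximation [13, Chapter 11] gives
$$W=\alpha\operatorname{Ai}(k^{2/3}\zeta)(1+o(1)),\qquad|\arg\zeta|\le5\pi/6,$$
in a smaller fixed disc, uniformly on $\Delta$.

Normalize $F(z_*)=1$, where $z_*$ is a fixed point of this disc on the limiting positive axis. Then $\alpha$ is independent of $\theta$ and of the point of $\Delta$, up to a factor $1+o(1)$. We have $F^{-2}dz=W^{-2}d\zeta$ and
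$$\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}\frac{ds}{\operatorname{Ai}(s)^2}=\pi\Big[\frac{\operatorname{Bi}}{\operatorname{Ai}}\Big]=2\pi i\ne0.$$
Outside the disc, $U\le h_a-c$ on both boundary curves. That part of $T$ and its derivatives are exponentially smaller. Thus
$$T\approx B_3,\qquad|B_3|=e^{2k(h_a-U(z_*))+o(k)}.\tag{6.6}$$

**Step 5: conclusion.** One of the points $z_\pm$ is on the same side of the loop as $z_*$. The value of $F$ there is $\approx B_4$. By (6.3), (6.4) and (6.6),
$$T/S\approx B_5e^{\pm i\theta_a},\qquad|B_5|=e^{-2k(U(K_a)-h_a)+o(k)}.$$
Now (6.2) and (6.5) give
$$\rho=1+B_5e^{\pm i\theta_a}(1+o(1))-4\pi^2\beta_a(1+o(1)),$$
with errors $o(1)$ in $C^1$. The number $\beta_a$ is real, and $\operatorname{Re}\log\rho=0$. It follows that
$$4\pi^2\beta_a=\operatorname{Re}\big(B_5e^{\pm i\theta_a}\big)+o(|B_5|)\quad\text{in }C^1,$$
which is (6.1). ∎

## 7. The number of critical points

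**Proof of Theorem 1.1.** Part (2) was proved in Section 3. The definition of $\kappa(\Omega)$ is conformally invariant. Propositions A.2 and A.3 show that $\kappa(\Omega)\ge1$ always, and that $\kappa(\Omega)=g$ for small holes.

(1) Take a regular profile with $\kappa(\Omega)$ loops. At least $ck^{\ell-1}$ vectors $n$ satisfy (1.5). Choose one critical point in each $\mathcal C(n)$.

Suppose two of them, $x$ and $x'$, have boundary velocities at distance less than $1$. Then $q_x-q_{x'}=O(1/k)$ on $\partial\Omega$, and hence in $\Omega$. On $\Gamma_a$, both $y_x$ and $y_{x'}$ are close to the zero-free function $y$ and have bounded derivatives. So $y_x-y_{x'}=O(1/k)$ there. Integrating over $\Gamma_a$ gives $|n_a-n_a'|\le M$.

A fixed proportion of the chosen points is therefore $1$-separated. By (1.4), this proves (1).

(3) Take a profile with $g$ loops as in Lemma 5.2. By Theorem 1.6, it suffices to show that it is simple.

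Since $g\ge2$, the higher end of each $Z_a$ contains a zero of $q$. All zeros are simple, and the arcs have distinct levels. So simplicity can fail only if both ends of one arc lie on the same end of $Z_a$.

In that case, join them inside $Z_a\setminus K_a$. Together with the arc, this gives a Jordan curve on which $U\ge h_a$. It divides one component $O$ of the complement of the loops into two parts, and $U<h_a$ somewhere in each. On the closure of either part, the minimum of $U$ can only be attained on $\partial\Omega$. So $O$ meets two boundary components. But the $g$ loops create $g+1$ regions, each meeting one of the $g+1$ boundary components. This is a contradiction. ∎

## 8. The Gel'fand problem

**Proof of Theorem 1.7.** Take a regular profile with $\kappa(\Omega)$ loops, and let $n$ satisfy (1.5). We assume $\lambda\le e^{-M_1k}$, where $M_1$ is chosen after all other constants.

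**Step 1: a modified equation.** Let $r=e^{-M_0k}$, and let $x$ be within distance $r$ of the torus $\{x(\theta)\}$. Put $B_j=B(z_j,r)$. Consider $\phi\in C^{2,1/2}(\overline\Omega)$ of norm at most $1$, vanishing on $\partial\Omega$ and harmonic in every $B_j$. Set
$$w=8\pi\sum_lG(\cdot,z_l)+\phi,\qquad w_j=w+4\log|z-z_j|,$$
$$b_j=\nabla w_j(z_j),\qquad\psi_j=b_j\cdot(z-z_j).$$
By Lemma 5.3, we can fix $M_0$ so that the discs $B(z_j,4r)$ are disjoint and $r|\nabla w_j|\le10^{-2}$ in $B_j$. The same lemma gives $e^{\pm w_j}\lesssim1$ in $B_j$, and $e^w\lesssim1$ outside $\bigcup B(z_j,r/2)$.

The harmonic function $w_j-\psi_j$ has zero gradient at $z_j$. Hence there is a unique meromorphic function $f_j$ in $B_j$ with
$$|f_j'|^2=e^{w-\psi_j},\qquad f_j=\frac{d_j}{z-z_j}+O(z-z_j),\qquad d_j>0.$$
It satisfies $d_j^{\pm1}\lesssim1$ and $d_j/2\le|(z-z_j)f_j|\le2d_j$.

Put $S_j=2\log(1+\frac\lambda8|f_j|^2)$ in $B_j$. Extend it with support in $B(z_j,2r)$, using a fixed rescaled linear extension operator that acts on its values in $r/2\le|z-z_j|\le r$. Let $\psi=\sum\chi_j\psi_j$, where $\chi_j$ is a rescaled cutoff equal to $1$ on $B_j$ and supported in $B(z_j,2r)$.

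Set $u=w-\sum S_j$. By Liouville's formula, $u$ is smooth in each $B_j$ and satisfies there
$$-\Delta u=\lambda e^{u-\psi}.\tag{8.1}$$
Equation (8.1) holds in all of $\Omega$ provided that
$$-\Delta\phi=\lambda e^{u-\psi}-\sum_j\Delta S_j\quad\text{away from the points }z_j.\tag{8.2}$$
The right side vanishes in the discs $B_j$. Its $C^{1/2}$ norm and its derivative in $\phi$ are $\lesssim\lambda$. The contraction principle gives a unique solution, with $\|\phi\|\lesssim\lambda$.

To differentiate in $x$, pull back by diffeomorphisms that are translations on the discs $B(z_j,3r)$. This costs only fixed powers of $1/r$. So $\phi$ is $C^1$ in $x$, with derivative $\lesssim\lambda$. Consequently
$$b=(b_1,\dots,b_k)=-4\pi\nabla\mathcal{KR}_k(x)+O(e^{Mk}\lambda)\quad\text{in }C^1.$$

**Step 2: the perturbed torus.** The second derivatives of the system (5.4) are $\lesssim1$. By Lemma 5.3 and the contraction principle, the system
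$$b(x)=-4\pi\sum_a\beta_a\nabla\Theta_a(x),\qquad\Theta(x)=\theta\tag{8.3}$$
has a locally unique solution at distance $\lesssim\lambda$ from that of (5.4). It is $C^1$ on $\mathbb T^\kappa$, and $|\partial_\theta x|\lesssim1$. Let $u_\theta$ be the corresponding solution of (8.1).

**Step 3: the remaining angles.** Put
$$J(\theta)=\frac12\int_\Omega|\nabla u_\theta|^2-\lambda\int_\Omega e^{u_\theta},\qquad\varrho=\lambda e^{u_\theta-\psi}.$$
With a dot denoting $\partial_{\theta_a}$, we have $\dot J=\int_\Omega\varrho(1-e^\psi)\dot u$. The contribution from outside the discs is $\lesssim\lambda|b|$. In $B_j$,
$$u=w_j-2\log\big(|z-z_j|^2+\tfrac\lambda8|(z-z_j)f_j|^2\big).$$
It follows that
$$\dot u+\dot z_j\cdot\nabla u\lesssim1,\qquad\int_{B_j}\varrho\,|z-z_j|\lesssim\sqrt\lambda,\qquad\int_{B_j}\varrho-8\pi\lesssim\lambda.$$
Using $\varrho\nabla u=\nabla\varrho+\varrho b_j$ and integrating by parts, we obtain
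$$\dot J=-8\pi\sum_jb_j\cdot\dot z_j+O(e^{Mk}\sqrt\lambda\,|b|).$$
By (8.3), this reads
$$\nabla J=32\pi^2\beta+O(e^{Mk}\sqrt\lambda\,|\beta|).$$
At a minimum of $J$ we therefore have $\beta=0$. Then $b=0$ and $\psi=0$, so $u_\theta$ solves (1.2).

**Step 4: the count.** This solution satisfies $\lambda\int_{N_a}e^u=8\pi n_a+O(e^{Mk}\lambda)$. Different vectors $n$ thus give different solutions. Their number is at least
$$\sum_{k_0\le k\le|\log\lambda|/M_1}ck^{\ell-1}\ge c|\log\lambda|^\ell,\qquad\ell=g-1+\kappa(\Omega).\qquad∎$$

## Appendix A. Examples of regular profiles

We obtain regular profiles by folding harmonic measures. The first lemma is needed to resolve their degenerate critical points.

**Lemma A.1.** *Let $d\ge2$ and $A\in\mathbb C\setminus\{0\}$. There is a probability measure on an arc, with Cauchy transform $C$, such that $(C-Az^d)^2$ is a polynomial. The arc is a trajectory joining two simple zeros of this polynomial, and the other $d-1$ zeros are double.*

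*Proof.* By a complex dilation, it suffices to treat one value of $A$.

Let $\cos\alpha$ be the largest zero of the Legendre polynomial of degree $d$. By Bruns' inequalities [14, Theorem 6.21.2], $\frac\pi{2d+1}\le\alpha\le\frac{2\pi}{2d+1}$. Hence $\alpha<\pi/2$ and $\pi/2<(d+1)\alpha<3\pi/2$.

Put $a=e^{i\alpha}$ and $\Sigma=\{|\arg z|<\alpha\}$. In $\Sigma$, let $s(w)=\sqrt{1-2w\cos\alpha+w^2}$ be positive on the real axis, and define
$$\Phi(z)=\int_a^z\frac{1-(z/w)^{d+1}}{s(w)}\,dw,\qquad I=\int_a^\infty\frac{dw}{w^{d+1}s(w)}.$$
By the generating function of the Legendre polynomials, $w^{-d-1}s^{-1}dw$ has no residue at $0$. It has none at infinity, so its integral from $\bar a$ to $a$ vanishes. Hence $I$ is real and $\operatorname{Re}\Phi(\bar z)=\operatorname{Re}\Phi(z)$.

To the right of the segment $[\bar a,a]$, the function $\operatorname{Re}\int_a^wdw/s$ is the Green function of the complement of the segment with pole at infinity. To the left, it is the negative of this Green function. The level lines are ellipses enclosing $a$, so this function increases strictly along the ray $\arg w=\alpha$. There are two consequences.

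- On $\partial\Sigma\setminus\{a,\bar a\}$ we have $\operatorname{Re}\Phi<0$. On both sides of $a$, its order is exactly $|z-a|^{3/2}$.
- We have $\operatorname{Re}(a^{d+1}I)>0$, and therefore $I<0$.

At infinity, $\Phi=|I|z^{d+1}+O(\log|z|)$. The set $\{\operatorname{Re}\Phi>0\}\cap\Sigma$ thus has one end at infinity. It has no bounded component, so it is connected.

The nodal set in $\Sigma$ has no singular point. Otherwise we could join two positive sectors at that point and enclose a negative one, contradicting the minimum principle. The nodal curves have six ends: two at $a$, two at $\bar a$ and two at infinity. Some curve therefore has both ends in $\{a,\bar a\}$. It cannot be closed, so it joins $a$ to $\bar a$. Call it $K$.

Now take the branch $s\sim z$ on $\mathbb C\setminus K$, and put
$$y=-(d+1)z^d\int_a^z\frac{dw}{w^{d+1}s(w)}=-(d+1)Iz^d+\frac1z+O(z^{-2}).$$
This function is holomorphic off $K$ and has boundary values $\pm\Phi'$ on $K$. So $y^2$ is a polynomial with simple zeros at $a$ and $\bar a$. The jump of $y$ defines a real measure of mass $1$ whose density has no interior zero. This measure is positive. Finally, $zy'-d\cdot y=-(d+1)/s$, so the other zeros of $y$ are simple. ∎

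**Proposition A.2.** *Let $\omega$ be the harmonic measure of a nonempty proper union of boundary components. Suppose that $1/2$ is a regular value and that $\{\omega=1/2\}$ has $\kappa$ components. Then there is a regular profile with $\kappa$ loops.*

*Proof.* The function $U_0=\min(\omega,1-\omega)$ is the potential of a positive measure on $\kappa$ loops, and $(\partial_zU_0)^2$ is holomorphic. If all critical points of $\omega$ are nondegenerate, it only remains to normalize the mass.

Otherwise let $p_i$ be the degenerate critical points, with $2\partial_zU_0=A_i(z-p_i)^{d_i}+\cdots$. Choose small disjoint closed discs about them. Consider continuous fields $v_i$ on these discs, holomorphic inside, with $\|v_i-2\partial_zU_0\|_\infty\le M\epsilon$.

Put $r_i=\epsilon^{1/(d_i+1)}$. As $\epsilon\to0$, the rescaled field $r_i^{-d_i}v_i(p_i+r_i\zeta)$ tends locally uniformly to $A_i\zeta^{d_i}$. Apply Lemmas 4.1 and 4.2, which are local, to the arc of Lemma A.1, and scale back. We obtain a positive measure $\nu_i$ of mass $\epsilon$ on a small arc. It depends continuously on $v_i$, and its Cauchy transform $C_i$ makes $(C_i-v_i)^2$ holomorphic.

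Let $e_i=\operatorname{sign}(1/2-\omega(p_i))$, and set
$$V=\omega+2\pi\sum_ie_i\int G(\cdot,w)\,d\nu_i(w),\qquad v_i^{\rm new}=2e_i\partial_zV+C_i.$$
Each $v_i^{\rm new}$ is holomorphic in a larger disc. There it is within $M\epsilon$ of $2\partial_zU_0$, with $M$ independent of the fields. Schauder's theorem gives a fixed point.

For this fixed point put $U=\min(V,1-V)$. Then $(\partial_zU)^2$ is holomorphic. For small $\epsilon$, the function $U$ is the potential of a positive measure on the small arcs and on $\kappa$ loops. By Hurwitz's theorem, the $d_i-1$ double zeros of each model persist, as do the nondegenerate critical points of $\omega$. With the ends of the arcs, they account for all $2g-2$ zeros. Normalizing the mass gives a regular profile. ∎

**Proposition A.3.** *The hypothesis of Proposition A.2 holds for some $\omega$ in every domain with $g\ge1$. For the domains with small holes in Theorem 1.1, it holds with $\kappa=g$.*

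*Proof.* We use the following observation. If $\{\omega<1/2\}$ is connected, then two sectors of $\{\omega>1/2\}$ at a critical point of level $1/2$ cannot lie in the same component of that set. Indeed, joining them would produce a Jordan curve separating two lower sectors.

For $g=1$ there are no critical points, so let $g\ge2$. Let $E_0,\dots,E_g$ be the components of the complement of $\Omega$ in the sphere, and let $\omega_i$ be their harmonic measures. Since $\sum\omega_i=1$, the continua $Q_i=E_i\cup\{\omega_i\ge1/2\}$ are disjoint. By the minimum principle, each complementary component of $Q_i$ contains another $Q_j$.

Among all these components, choose one, $O$, containing the fewest sets $Q_j$, and take $Q_j\subset O$. The complement of $O$ is connected, so it lies in one complementary component of $Q_j$. Any other such component would lie in $O$ and contradict minimality. Thus $\{\omega_j<1/2\}$ is connected. So is $\{\omega_j>1/2\}$, and the observation shows that $1/2$ is a regular value of $\omega_j$.

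For small holes, let $\omega$ be the harmonic measure of their union. As $\varepsilon\to0$, it tends to $0$ locally uniformly away from the points $P_i$. So $\{\omega\ge1/2\}$ lies in $g$ disjoint discs, each containing one hole and one component of $\{\omega>1/2\}$. The set $\{\omega<1/2\}$ is connected, because each of its components reaches $\partial\Omega_0$. By the observation, $1/2$ is a regular value, and its level set has $g$ components. ∎
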